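# Uniqueness of slow oscillations in Wright-type equations with negative Schwarzian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liz and Röst conjectured that the equation $x'(t)=-\delta x(t)+f(x(t-\tau))$, with $f$ decreasing and of negative Schwarzian, has exactly one slowly oscillating periodic orbit whenever its equilibrium is unstable. For $\delta=0$ this extends Jones' conjecture to all Wright-type equations. We prove that, for $\delta=0$ and $\tau|f'(0)|\ge 11/2$, the orbit is unique and hyperbolic and attracts every slowly oscillating solution. No symmetry is assumed, and the constant does not depend on $f$. We also disprove the conjecture for $\delta>0$: there can be arbitrarily many stable slowly oscillating orbits. The case $\delta=0$, $\pi/2<\tau|f'(0)|<11/2$ remains open.

## 1. Introduction

The delayed logistic equation $N'(t)=\lambda N(t)(1-N(t-1))$ gave rise to two classical problems, one on each side of the Hopf value $\lambda=\pi/2$. In the variable $x=\ln N$ it reads
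$$x'(t)=f(x(t-1)),\tag{1.1}$$
with $f(x)=\lambda(1-e^x)$.

**Definition 1.1.** A solution is *slowly oscillating* if, from some time on, its zeros form an unbounded sequence, it changes sign at each of them, and consecutive zeros are more than one delay apart. We write SOPS for a slowly oscillating periodic solution, and we identify translates.

Wright [20] proved that zero attracts all solutions when $\lambda\le3/2$. His conjecture that this holds up to $\pi/2$ was confirmed with computer assistance in [2, 18]. The second problem is Jones' conjecture [9] of 1962, which is also a theorem now.

**Proposition 1.2** ([21, 8, 7]). *If $f(x)=\lambda(1-e^x)$ and $\lambda>\pi/2$, then (1.1) has exactly one SOPS.*

Xie [21] proved this analytically for $\lambda\ge5.67$. The intervals $[1.9,6]$ and $(\pi/2,1.9]$ were covered by rigorous computation, by Jaquette, Lessard and Mischaikow [8] and by Jaquette [7]. All three proofs are specific to the exponential.

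Liz, Pinto, Robledo, Trofimchuk and Tkachenko [12] proposed that the relevant property of the exponential is the sign of its Schwarzian $Sf=f'''/f'-\frac32(f''/f')^2$. We use the following conditions **(H)**:

- (H1) $f\in C^3(\mathbb R)$, $f(0)=0$, and $f'<0$ everywhere.
- (H2) $f$ is bounded from above or from below.
- (H3) $Sf<0$ everywhere.

By Singer's theorem, such a map has either a globally attracting fixed point or a unique 2-cycle. Liz and Röst conjectured the same dichotomy for
$$x'(t)=-\delta x(t)+f(x(t-\tau)),\qquad \delta\ge0.\tag{1.2}$$

**Conjecture 1.3** (Conjecture 1 in [13]). *Assume (H).*

*(a) If zero is asymptotically stable for (1.2), then it is a global attractor.*

*(b) If zero is unstable, then (1.2) has exactly one SOPS.*

As explained in [13], (b) is equivalent to the existence of a stable periodic orbit attracting an open dense set of initial data.

For (1.1), part (a) was proved in [12] for $|f'(0)|\le3/2$, and by Díaz, Hasík, Kopfová and Trofimchuk [4] for $|f'(0)|\le37/24$. The present paper concerns part (b).

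The general uniqueness theorems do not reach this class. Those of Nussbaum [16] and Cao [3] require oddness or the inequality $xf'(x)/f(x)<1$. Either condition forces $f''(0)=0$ and so excludes the logistic equation. Xie [22, 23] and Walther [19] treat sufficiently large multiples of a nonlinearity with prescribed behavior at infinity, and nonlinearities close to a step function. To my knowledge, (b) was not known to hold throughout the class (H) for any value of $f'(0)$.

**Theorem 1.4.** *Assume (H) and $f'(0)\le-11/2$. Then (1.1) has exactly one SOPS. Its Floquet multiplier $1$ is simple, and all other multipliers have modulus at most $0.93$. Every solution that has no zero on some closed interval of length one converges exponentially to a translate of this SOPS.*

**Corollary 1.5.** *Let $c\ge0$ and $\lambda\ge\frac{11}2(1+c)$. Then the food-limited model*
$$N'(t)=\lambda N(t)\,\frac{1-N(t-1)}{1+cN(t-1)}$$
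*has exactly one positive periodic orbit oscillating slowly about $1$, and this orbit is exponentially stable.*

Indeed, here $f(x)=\lambda(1-e^x)/(1+ce^x)$ and $Sf=-1/2$. Even for $c=0$, the range is slightly larger than that of Xie's analytic proof.

With damping, Conjecture 1.3(b) is false, and no bound on the number of orbits can replace it.

**Theorem 1.6.** *Let $\delta=12/5$ and $\tau=\pi-\arctan(5/12)$. For every $N$ there is a bounded $f$ satisfying (H) such that zero is unstable for (1.2), and (1.2) has at least $N$ orbitally asymptotically stable SOPS.*

The proof uses a degenerate Hopf bifurcation. Balázs and Röst [1] showed that (H3) excludes such bifurcations when $\delta=0$. The idea that damping changes this comes from the work of Jiménez López and Parreño [10] on Clark's difference equation.

I have not settled Conjecture 1.3(b) for (1.1) when $\pi/2<|f'(0)|<11/2$. The constant $11/2$ could be lowered by finer estimates, but the method loses a fixed factor at small amplitudes and cannot reach $\pi/2$.

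To prove Theorem 1.4 we follow Xie's plan [23] of showing that every SOPS is stable. We also use the following result of Mallet-Paret and Sell.

**Proposition 1.7** (Theorems 2.1 and 7.1 in [15]). *Assume (H1). If the $\omega$-limit set of a bounded solution of (1.1) does not contain zero, then it is a single periodic orbit. A nonconstant periodic solution has exactly one local maximum and one local minimum per minimal period.*

The difficulty is that (H) does not determine even the approximate shape of a SOPS. The ratio of its positive and negative amplitudes can be arbitrarily large, and one half of the cycle can amplify perturbations by an arbitrarily large factor. We show that the other half always damps them by more.

Section 2 describes the shape of slow oscillations. Section 3 bounds the multipliers by a product of two explicit gains, one for each half of the cycle. Section 4 estimates these gains in terms of the amplitudes. Section 5 completes the proof of Theorem 1.4; its numerical part is the evaluation of elementary functions at the points of an eight-row table. Section 6 proves Theorem 1.6.

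## 2. Arcs of slowly oscillating solutions

In Sections 2–5 we assume the hypotheses of Theorem 1.4 and put
$$h=-f,\qquad \alpha=11/2 .$$
The Schwarzian enters only through the next inequality.

**Lemma 2.1.** *For all $\xi\in\mathbb R$,*
$$\alpha\,\xi^2h'(\xi)\le h(\xi)^2.\tag{2.1}$$

*Proof.* The function $u=(h')^{-1/2}$ satisfies $u''=-\frac12(Sh)u>0$, so it lies below its chords. Hence, for $\xi\ne0$,
$$\frac{h(\xi)}{\xi}=\int_0^1\frac{ds}{u(s\xi)^2}\ge\int_0^1\frac{ds}{((1-s)u(0)+su(\xi))^2}=\sqrt{h'(0)h'(\xi)} .$$
It remains to use $h'(0)\ge\alpha$. ∎

Dividing a solution by a constant $\lambda\ne0$ replaces $h(\xi)$ by $h(\lambda\xi)/\lambda$. This preserves the hypotheses, so we may rescale solutions and change their sign.

For $\kappa>0$ define
$$\eta_\kappa(s)=\frac{s}{s+\kappa(1-s)},\qquad F(\kappa)=\int_0^1\eta_\kappa(s)\,ds=\frac{1-\kappa+\kappa\ln\kappa}{(1-\kappa)^2},\qquad F(1)=\frac12 .$$
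The map $\eta_\kappa$ is an increasing bijection of $[0,1]$, concave for $\kappa\le1$ and convex for $\kappa\ge1$. It decreases in $\kappa$, and $\eta_\kappa\circ\eta_\lambda=\eta_{\kappa\lambda}$. The function $F(\kappa)$ is decreasing, and $\kappa F(\kappa)$ is increasing.

As in [12, 4], we compare $h$ with a Möbius function. Those papers match the second derivative at zero. Here we match the value at the top of the oscillation.

**Lemma 2.2.** *Let $A>0$, $Y=h(A)$, $\kappa=Y/(\alpha A)$ and $r(\xi)=Y\eta_\kappa(\xi/A)$. Then $h\ge r$ on $[0,A]$, that is,*
$$\frac1{h(\xi)}-\frac1Y\le\frac1\alpha\Big(\frac1\xi-\frac1A\Big),\qquad 0<\xi\le A.\tag{2.2}$$
*Moreover, for every nondecreasing $w\ge0$ on $[0,A)$,*
$$\int_0^Aw\,dh\le\int_0^Aw\,dr.\tag{2.3}$$

*Proof.* By (2.1), $1/h(\xi)-1/(\alpha\xi)$ is nondecreasing for $\xi>0$. This gives (2.2). Since $h(A)=r(A)$, (2.3) holds for the indicator of any interval $(\xi,A)$. The general case follows by integrating over the level sets of $w$. ∎

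An *arc* is the part of a slowly oscillating solution between two consecutive zeros. For nonperiodic solutions we discard the first two arcs. When studying an arc, we shift time and change sign so that $x>0$ on $(0,L)$ and $x(0)=x(L)=0$, where $L>1$. Put
$$y(t)=h(x(t)),\qquad b(t)=h'(x(t)).$$
Then $x'(t)=-y(t-1)$ and $y'(t)=-b(t)y(t-1)$. So $x$ increases on $[0,1]$ and decreases on $[1,L+1]$. It is concave on $[1,2]$ and convex on $[2,L+1]$.

We attach to the arc the numbers
$$A=x(1),\qquad Y=h(A),\qquad \ell=\min\{L-1,1\},\qquad \sigma=|x'(L)|=y(L-1),$$
together with $\kappa$ and $r$ from Lemma 2.2. Superscripts $-$ and $+$ denote the corresponding positive numbers for the preceding and the following arc.

If $L^-\ge2$, then $x'$ decreases on $[0,1]$ from $\sigma^-$ to $0$. If $L^-<2$, it first increases from $\sigma^-$ to $Y^-$ and then decreases to $0$. We measure this failure of concavity by
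$$\omega=\begin{cases}1/\sigma^--1/Y^-,&L^-<2,\\ 0,&L^-\ge2.\end{cases}$$
Integration of the equation gives
$$A=\int_0^{L-1}y\,dt,\qquad A^+=\int_{L-1}^{L}y\,dt.\tag{2.4}$$

**Lemma 2.3.** *Every arc has the following properties.*

*(a) If $L\le2$, then $\sigma\ge A/\ell$. If $L\ge2$, then $\sigma\ge A^+$.*

*(b) For $t\in[0,1]$,*
$$x(t)\ge t\min\{\sigma^-,A\}\ge t\min\{A^-,A\},\qquad x(1+\ell t)\ge A(1-t).$$

*(c) If $A^+\le\min\{A^-,A\}$, then $A^+\ge\int_0^1h(A^+t)\,dt$.*

*Proof.* Part (a) follows from (2.4), because $y$ increases on $[0,1]$ and decreases on $[1,L]$.

For (b), let $\varphi$ be a $C^1$ function on $[0,1]$ that vanishes at $0$ and is first convex and then concave (either part may be empty). Then
$$\varphi(t)\ge t\min\{\varphi'(0),\varphi(1)\}.\tag{2.5}$$
Apply this to $x$, and apply (a) to the preceding arc. The last inequality in (b) follows from concavity on $[1,2]$.

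For (c), put $\Phi=\int_0^1h(A^+t)\,dt$. By (b), $\int_0^1y\ge\Phi$ and $\int_1^{1+\ell}y\ge\ell\Phi$. If $L\le2$, then
$$A^+=\int_\ell^1y+\int_1^{1+\ell}y\ \ge\ (1-\ell)\int_0^1y+\int_1^{1+\ell}y,\tag{2.6}$$
which is at least $\Phi$.

Let $L>2$, and suppose that $A^+<\Phi$. The function $D(s)=\int_{s-1}^sy$ first increases and then decreases on $[1,L]$. Therefore
$$x(L-1)=D(L-1)\ge\min\{D(1),D(L)\}=A^+ .$$
Also $\sigma\ge A^+$ by (a). Applying (2.5) to $x(L-t)$ gives $x(L-t)\ge A^+t$ on $[0,1]$. By (2.4), $A^+\ge\Phi$, a contradiction. ∎

## 3. A bound for the Floquet multipliers of a slowly oscillating periodic solution

For an arc, put $\psi(t)=1-\max\{y(1+t),0\}/Y$. This function is nondecreasing on $[0,1]$. Define
$$I=\int_0^\ell b(1+t)\Big(1-\frac{y(t)}Y\Big)dt,\qquad J=\int_0^1b(t)\psi(t)\,dt .$$
The *gain* of the arc is
$$g=(I+J)\prod_{j\in\mathbb Z,\ 3\le j\le L}\Big(1-\frac{y(j)}Y\Big).\tag{3.1}$$
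By Proposition 1.7, one period of a SOPS consists of two arcs.

**Theorem 3.1.** *Let $g$ and $\tilde g$ be the gains of the two arcs of a SOPS $x$. After one copy of the multiplier $1$ is removed, all Floquet multipliers of $x$ have modulus at most $g\tilde g$.*

Let $0$ be the start of a positive arc of $x$. Let $v$ be continuous on $[0,\infty)$ and solve the variational equation
$$v'(t)=-b(t-1)v(t-1),\qquad t>1.\tag{3.2}$$
Since $x'$ also solves (3.2), the determinant $U(s,t)=x'(s)v(t)-x'(t)v(s)$ satisfies
$$\partial_tU(s,t)=b(t-1)U(t-1,s),\qquad U(s,s)=0.\tag{3.3}$$
It is unchanged if we add a multiple of $x'$ to $v$, or change the signs of both $x$ and $v$.

Call $v$ *admissible* if $U(s,t)\ge0$ for $0\le s\le t\le1$. The next lemma is the infinitesimal form of the ordering of trajectories used by Kaplan and Yorke [11]. It is a special case of the positivity of compound equations studied by Mallet-Paret and Nussbaum [14].

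**Lemma 3.2.** *If $v$ is admissible, then $U(s,t)\ge0$ whenever $0\le s\le t\le s+1$.*

*Proof.* Suppose this is known for $t\le n$, and let $t\in[n,n+1]$. With $s_*=\max\{s,n\}$,
$$U(s,t)=U(s,s_*)+\int_{s_*-1}^{t-1}b(u)U(u,s)\,du .$$
If $s\le n$, all terms are nonnegative by assumption. If $s>n$, then $u\le n$, so the integrand is nonnegative by the case just treated. ∎

Let $v$ be admissible and let $z>1$ be a zero of $x$. By (3.3) and Lemma 3.2, the solution $v_z=U(z,\cdot)/|x'(z)|$ vanishes at $z$ and is nondecreasing on $[z,z+1]$. It differs from $\pm v$ by a multiple of $x'$. Since $x'(z+1)=0$,
$$\max_{[z,z+1]}|v_z|=|v(z+1)|.\tag{3.4}$$

**Lemma 3.3.** *If $v$ is admissible and the arc $[z,z+L]$, $z>1$, has gain $g$, then $|v(z+L+1)|\le g\,|v(z+1)|$.*

*Proof.* Normalize the arc as in Section 2 and replace $v$ by $v_z$. If $v(1)=0$, then $v$ vanishes on $[0,\infty)$. So we may assume that $0\le v\le v(1)=1$ on $[0,1]$. Then
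$$v(1+t)=1-\int_0^tbv\le1,\qquad 0\le t\le1 .$$
Since $U(L,L+1)\ge0$ and $x'(L)<0$, the number to be estimated is $-v(L+1)$.

*The case $L\le2$.* By (3.2) and Fubini's theorem,
$$-v(L+1)=\int_0^Lbv-1=\Big(\int_1^Lb-1\Big)+\int_0^1bv-\int_0^\ell b(t)v(t)\Big(\int_{1+t}^Lb\Big)dt .$$
The identity $y'(s)=-b(s)y(s-1)$ shows that the first bracket equals $I$ and that $\int_{1+t}^Lb\ge y(1+t)/Y$. Hence
$$-v(L+1)\le I+\int_0^1bv\psi\le I+J .$$

*The case $L>2$.* On $(1,L+1)$ we have $x'<0$, and $\phi=v/x'$ is nondecreasing by Lemma 3.2. For $2<s\le L+1$ put
$$Q(s)=\frac{U(s-1,s)}{|x'(s-1)|}=-v(s)+x'(s)\phi(s-1).$$
Then $Q(L+1)=-v(L+1)$, and (3.2) gives $Q'(s)=x'(s)\phi'(s-1)\le0$. By (3.3),
$$Q(s+1)=\frac1{y(s-1)}\int_{s-1}^sb(t)U(t,s)\,dt,\qquad 2\le s\le L.\tag{3.5}$$

For $2<s\le L$ and $t\in[s-1,s]$,
$$U(t,s)=|x'(t)|\,|x'(s)|\,(\phi(s)-\phi(t))\le|x'(t)|\,Q(s).$$
So (3.5) yields
$$Q(s+1)\le\Big(1-\frac{y(s)}{y(s-1)}\Big)Q(s)\le\Big(1-\frac{y(s)}Y\Big)Q(s).$$
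Since $Q$ is nonincreasing, it remains to prove that $Q(3)\le I+J$.

For $t\in[0,1]$,
$$U(1+t,2)=Yv(1+t)-y(t)v(2)=(Y-y(t))\,v(1+t)+y(t)\int_t^1bv\ \le\ Y-y(t)+y(t)\int_t^1b .$$
Insert this in (3.5) with $s=2$. The term $Y-y(t)$ contributes $I$. The last term contributes $J$, by Fubini's theorem and the identity $\int_0^ub(1+t)y(t)\,dt=Y\psi(u)$. ∎

*Proof of Theorem 3.1.* A function is admissible exactly when its quotient by $x'$ is nondecreasing on $[0,1)$. The function
$$v_*(t)=x'(t)\int_0^t\frac{ds}{x'(s)^2}$$
extends continuously to $t=1$, because $x''(1)=-h'(0)x'(0)<0$. If $v\in C^1[0,1]$ and $C\ge\max|v'x'-vx''|$, then $Cv_*$ and $Cv_*+v$ are admissible. So every $C^1$ initial function is a difference of two admissible ones.

Let $T$ be the period. By (3.4) and Lemma 3.3, for such an initial function the distance from $v|_{[nT,nT+1]}$ to the line $\mathbb Rx'$ is $O((g\tilde g)^n)$. Every solution is $C^1$ after one period, so this holds for all initial functions. Hence all eigenvalues of the operator induced by the monodromy on $C[0,1]/\mathbb Rx'$ have modulus at most $g\tilde g$. ∎

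## 4. Bounds for the gains

Fix a SOPS. Let $M\ge m$ be the amplitudes of its two arcs, which we call *large* and *small*, and put $\rho=M/m$. Tildes mark the quantities attached to the small arc. Rescale so that $Y=1$ on the large arc. On that arc,
$$\kappa=\frac1{\alpha M},\qquad r(\xi)=\frac{\alpha\xi}{1+a\xi},\qquad a=\alpha-\frac1M .$$
Since $y\le1$ there, we have
$$m\le1,\qquad L\ge1+M,\qquad x(1+t)\ge M-t\quad(0\le t\le L).\tag{4.1}$$

Put $\beta=\tilde Y/m=\alpha\tilde\kappa$. For $p\ge1$, let $\Omega(p)$ be the nonnegative root of
$$(1+\alpha\Omega)(\Omega+1/p)=1 .$$
This function is increasing and less than $0.346$.

**Lemma 4.1.** *The following inequalities hold.*

*(a) $M>0.71$, and*
$$m\ge\Phi_M(m):=\int_0^1r(mt)\,dt=\frac\alpha a\Big(1-\frac{\ln(1+am)}{am}\Big).$$

*(b) $\beta F(\tilde\kappa)\le\rho\le\beta$ and $(1+\tilde\ell)\beta F(\tilde\kappa)\le1+\rho$. If $\tilde L\ge2$, then $\beta F(\tilde\kappa)\le1$.*

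*(c) On the large arc, $\omega\le\Omega(\beta)/m$. Moreover, $x(t)\ge\gamma Mt$ on $[0,1]$ whenever*
$$0<\gamma\le\frac1{1+\rho\,\Omega(\rho)}.\tag{4.2}$$

*Proof.* (a) Lemmas 2.3(c) and 2.2 give $m\ge\int_0^1r(mt)\,dt$. If $a\le0$, then $r(\xi)\ge\alpha\xi$ and $m\ge\alpha m/2$, which is impossible. So $a>0$ and $r$ is concave. It follows that
$$1\ge\frac{\Phi_M(m)}m\ge\frac{\Phi_M(M)}M=\alpha\kappa F(\kappa).$$
The right side decreases in $M$. At $M=0.71$ it exceeds $1$, since then $F(\kappa)=0.7138\ldots$

(b) On the small arc, Lemma 2.3(b) gives $x(t)\ge mt$ and $x(1+\tilde\ell t)\ge m(1-t)$. By Lemma 2.2,
$$\int_0^1y\ge\tilde YF(\tilde\kappa),\qquad \int_1^{1+\tilde\ell}y\ge\tilde\ell\,\tilde YF(\tilde\kappa).\tag{4.3}$$
By (2.4), these two integrals add up to at most $M+m$, and $M\le\tilde Y$. If $\tilde L\le2$, then (2.6) and (4.3) give $M\ge\tilde YF(\tilde\kappa)$. If $\tilde L\ge2$, then $m\ge\int_0^1y\ge\tilde YF(\tilde\kappa)$.

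(c) If $\tilde L\ge2$, then $\omega=0$ and $\tilde\sigma\ge M$, and Lemma 2.3(b) gives the claim.

Let $\tilde L<2$ and put $s=\tilde\sigma/m$. By Lemma 2.3, $\tilde\ell\ge1/s$, so the small arc has height at least $m/s$ at time $\tilde\ell$. At that time $y=\tilde\sigma$. Thus (2.2) gives
$$\frac1s-\frac1\rho\ \le\ \frac1s-\frac1\beta=m\omega\ \le\ \frac{s-1}\alpha .$$
For $p=\rho$ and for $p=\beta$, the number $\xi=1/s-1/p$ therefore satisfies $(1+\alpha\xi)(\xi+1/p)\le1$. Hence $\xi\le\Omega(p)$. This gives $m\omega\le\Omega(\beta)$ and $M/\tilde\sigma=\rho/s\le1+\rho\,\Omega(\rho)$. Now apply Lemma 2.3(b). ∎

The next lemma replaces the unknown derivative $h'$ by $r'$.

**Lemma 4.2.** *For any arc, and any continuous nondecreasing $\chi\ge\psi$ on $[0,1]$,*
$$I\le\int_0^\ell r'(x(1+t))\Big(1-\frac{y(t)}Y\Big)dt,\qquad J\le\omega\int_0^1\chi\,dy+\int_0^1\chi(t)\,r'(x(t))\,dt .$$

*Proof.* In $I$, take $\xi=x(1+t)$ as the variable. Then $I=\int w\,dh$, where $w=1/y(t)-1/Y$ for $\xi\ge x(1+\ell)$ and $w=0$ below that level. This $w$ is nonnegative and nondecreasing in $\xi$. Apply (2.3) and return to the variable $t$.

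In $J$, take $\xi=x(t)$. Then $J\le\int(\chi/x')\,dh$. Put $w=1/Y^-$ on the initial interval where $x'$ increases, if there is one, and $w=1/x'$ elsewhere. Then $w$ is nondecreasing and $w\le1/x'\le w+\omega$. Apply (2.3) to $\chi w$. ∎

Below we use Chebyshev's integral inequality: the mean of the product of an increasing and a decreasing function is at most the product of their means. We write $p_+=\max\{p,0\}$.

**Lemma 4.3** (the small arc). *Let $\gamma$ satisfy (4.2), and put $c=\gamma M$. Then*
$$\tilde g\le\frac{1+\rho+\alpha^{-1}(1/c-1)_+}{F(\tilde\kappa)}+(\tilde\kappa-1)_+(1+\rho)-2.\tag{4.4}$$

*Proof.* Write $F=F(\tilde\kappa)$ and $\eta=\eta_{\tilde\kappa}$, so that $\tilde r'(\xi)=\beta\eta'(\xi/m)$. We first show that, on the small arc,
$$\tilde I+\tilde J\le\tilde Y\tilde\omega+(\tilde\kappa-1)_+(1+\rho)+R,\qquad R=\beta\int_0^{\tilde\ell}\Big(1-\frac y{\tilde Y}\Big)+\beta\int_0^1\tilde\psi .\tag{4.5}$$
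Use Lemma 4.2 with $\chi=\tilde\psi$, and note that $\int_0^1\tilde\psi\,dy\le\tilde Y$.

If $\tilde\kappa\le1$, then $\eta'$ is nonincreasing. Lemma 2.3(b) gives $\tilde r'(x(t))\le\beta\eta'(t)$ and $\tilde r'(x(1+\tilde\ell t))\le\beta\eta'(1-t)$. Chebyshev's inequality then yields (4.5).

If $\tilde\kappa>1$, put $D=s+\tilde\kappa(1-s)\ge1$. Then
$$\eta'(s)=\tilde\kappa/D^2\le\tilde\kappa/D=1+(\tilde\kappa-1)\eta(s).$$
So $\tilde r'(x)\le\beta+(\tilde\kappa-1)y/m$. The integral of $y$ over the arc is $M+m$, and (4.5) follows again.

Next we estimate $R$, using (4.3) and Lemma 4.1(b). If $\tilde L\ge2$, then $R\le2\beta(1-F)\le2/F-2$. If $\tilde L<2$, then $\int_0^{\tilde\ell}y=m$, so
$$R\le\beta\tilde\ell-1+\beta(1-\tilde\ell F)=\beta F+(1-F)(1+\tilde\ell)\beta-1\le\rho+\frac{(1-F)(1+\rho)}F-1 .$$
In both cases $R\le(1+\rho)/F-2$.

Finally, $\tilde\omega=0$ unless $L<2$. In that case $\ell\ge M$ by (4.1), so $\sigma\ge h(cM)$ by Lemma 4.1(c). Then (2.2) gives
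$$\tilde\omega=\frac1\sigma-1\le\frac{1/c-1}{\alpha M}.$$
Since $\tilde Y\le M/F$ and $\tilde g\le\tilde I+\tilde J$, we obtain (4.4). ∎

For the large arc, put $\theta=\min\{M,1\}$ and, for $0<\gamma\le1$,
$$\chi_M(t)=1-r((M-t)_+),\qquad E(M,\gamma)=\int_0^1(1-\eta_\kappa(\gamma t))\,d\chi_M(t).$$
With $c=\gamma M$, this integral equals $\int_0^\theta(1-r(ct))\,r'(M-t)\,dt$.

**Lemma 4.4** (the large arc). *Let $\gamma$ satisfy (4.2), and put $c=\gamma M$. Then*
$$g\le\Big(\frac1\theta+\frac1c+\omega\Big)E(M,\gamma)\prod_{j\ge2}\frac1{1+\alpha(M-j)_+}.\tag{4.6}$$
*For fixed $\gamma$, the function $E$ is nonincreasing in $M$. It is given by*
$$E(M,\gamma)=\frac{\theta}{M(\alpha M-a\theta)}\left[1-\frac{\alpha c\theta}{1+ac\theta}\,F\!\left(\frac{\alpha M-a\theta}{\alpha M(1+ac\theta)}\right)\right].\tag{4.7}$$

*Proof.* Recall that $r'$ is decreasing and that $y(t)\ge r(ct)$ on $[0,1]$.

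If $M\ge1$, then $\ell=1$, and Lemma 4.2 together with (4.1) gives $I\le E$. If $M<1$, then $M\le\ell\le1$, and Lemmas 4.2 and 2.3(b) give
$$I\le\ell\int_0^1r'(M-Ms)\,(1-r(c\ell s))\,ds\le\int_0^1r'(M-Ms)\,(1-r(cMs))\,ds=\frac EM .$$

By (4.1), $\psi\le\chi_M$, so we may take $\chi=\chi_M$ in Lemma 4.2. Integrating by parts,
$$\int_0^1\chi_M\,dy=\int_0^1(1-y)\,d\chi_M\le E,\qquad \int_0^1\chi_M(t)\,r'(ct)\,dt=\frac1c\int_0^1(r(c)-r(ct))\,d\chi_M(t)\le\frac Ec .$$
Thus $J\le(\omega+1/c)E$.

If $2\le j<M$, then $j+1\le L$ and $x(j+1)\ge M-j$. Also $1-r(\xi)\le1/(1+\alpha\xi)$. This bounds the product in (3.1) and proves (4.6).

As $M$ increases, both $1-\eta_\kappa(\gamma t)$ and $\chi_M(t)=1-\eta_\kappa((1-t/M)_+)$ are nonincreasing. The first function is nonnegative and decreasing in $t$, and $\chi_M(0)=0$. An integration by parts now shows that $E$ is nonincreasing in $M$.

For (4.7), put $\lambda=1/(1+ac\theta)$ and $\lambda'=1-a\theta/(\alpha M)$. For $s\in[0,1]$,
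$$r(c\theta s)=r(c\theta)\,\eta_\lambda(s),\qquad \chi_M(\theta s)=\frac{\theta}{M(\alpha M-a\theta)}\,\eta_{1/\lambda'}(s).$$
Substitute $s=\eta_{\lambda'}(u)$ and use $\eta_\lambda\circ\eta_{\lambda'}=\eta_{\lambda\lambda'}$. ∎

## 5. Proof of Theorem 1.4

**Lemma 5.1.** *Every SOPS satisfies $g\tilde g\le0.93$.*

*Proof.* By Lemma 4.1(a), $M>0.71$.

*The range $M\le3$.* Suppose that $M\in[M_1,M_2]$. Choose numbers $m_0,\kappa_0,\gamma,\omega_0$ such that, with $\rho_0=M_2/m_0$,
$$\Phi_{M_2}(m_0)>m_0,\qquad \alpha\kappa_0F(\kappa_0)\ge\rho_0,\qquad \gamma\le\frac1{1+\rho_0\Omega(\rho_0)},\qquad \omega_0\ge\frac{\Omega(\alpha\kappa_0)}{m_0}.\tag{5.1}$$
The quotient $\Phi_M(m)/m$ decreases in both $M$ and $m$. So Lemma 4.1 gives, in turn,
$$m>m_0,\qquad \rho\le\rho_0,\qquad \tilde\kappa\le\kappa_0,\qquad \omega\le\omega_0,$$
and $\gamma$ satisfies (4.2).

By monotonicity, $g$ is at most the right side of (4.6) evaluated at $M=M_1$, $c=\gamma M_1$, $\omega=\omega_0$. Likewise, $\tilde g$ is at most the right side of (4.4) evaluated at $\rho=\rho_0$, $\tilde\kappa=\kappa_0$, $c=\gamma M_1$.

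Each row of Table 1 satisfies (5.1). The last three columns are the values of (4.7), (4.6) and (4.4), rounded up. In every row the product of the last two entries is less than $0.93$.

| $[M_1,M_2]$ | $m_0$ | $\kappa_0$ | $\gamma$ | $\omega_0$ | $E(M_1,\gamma)$ | $g\le$ | $\tilde g\le$ |
|---|---|---|---|---|---|---|---|
| $[0.71,\,0.78]$ | 0.69 | 0.30 | 0.97 | 0.12 | 0.2452 | 0.74 | 1.21 |
| $[0.78,\,0.87]$ | 0.67 | 0.36 | 0.94 | 0.17 | 0.2053 | 0.58 | 1.56 |
| $[0.87,\,1]$ | 0.65 | 0.45 | 0.90 | 0.23 | 0.1656 | 0.44 | 2.11 |
| $[1,\,1.15]$ | 0.63 | 0.56 | 0.84 | 0.29 | 0.1252 | 0.32 | 2.81 |
| $[1.15,\,1.4]$ | 0.61 | 0.77 | 0.76 | 0.36 | 0.0820 | 0.21 | 4.12 |
| $[1.4,\,1.75]$ | 0.59 | 1.13 | 0.65 | 0.44 | 0.0483 | 0.13 | 6.83 |
| $[1.75,\,2.2]$ | 0.58 | 1.66 | 0.56 | 0.49 | 0.0268 | 0.068 | 12.7 |
| $[2.2,\,3]$ | 0.56 | 3.10 | 0.43 | 0.56 | 0.0165 | 0.021 | 31.4 |

*Table 1. Bounds for the gains of the two arcs.*

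*The range $M\ge3$.* Let $n\le M\le n+1$, where $n\ge3$ is an integer. We have
$$\Phi_M(m)\ge1-\frac{\ln(1+\alpha m)}{\alpha m},$$
and the right side exceeds $m$ at $m=0.53$. Hence $m>0.53$ and $\omega<0.66$.

Also $\rho\ge3$ by (4.1), so
$$\frac M{1+\rho\,\Omega(\rho)}=m(1+\alpha\Omega(\rho))\ge0.53\,(1+\alpha\Omega(3))>1 .$$
We may therefore take $\gamma=1/M$, that is, $c=1$. By Chebyshev's inequality,
$$E\le\chi_M(1)\int_0^1\frac{dt}{1+\alpha t}\le\frac1{34}\cdot\frac{\ln6.5}{5.5}.$$
So (4.6) gives $g\le0.027\cdot6.5^{\,2-n}$.

For the small arc, Lemma 4.1(b) gives
$$\frac\rho\alpha\ge\tilde\kappa F(\tilde\kappa)\ge\int_0^1\frac{s\,ds}{1/\tilde\kappa+1-s}\ge\ln(1+\tilde\kappa)-1 .$$
Hence $\tilde\kappa\le K:=e^{1+\rho/\alpha}$. Since $\eta_K$ is convex, $F(K)\ge\eta_K(1/2)=1/(1+K)$. Thus (4.4) gives $\tilde g\le2K(1+\rho)$.

With $\rho_n=(n+1)/0.53$, we obtain
$$g\tilde g\le0.054\cdot6.5^{\,2-n}\,(1+\rho_n)\,e^{1+\rho_n/\alpha}.$$
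For $n=3$ this is less than $0.77$. Increasing $n$ by one multiplies it by at most $\frac54e^{0.35}/6.5<1$. ∎

*Proof of Theorem 1.4.* By Theorem 3.1 and Lemma 5.1, every SOPS has the stated multipliers. It is therefore exponentially orbitally stable, with asymptotic phase [6, Chapter 10].

Let $x$ be a solution with no zero on some closed interval of length one. We show that it converges to the orbit of a SOPS.

*The solution is slowly oscillating and bounded.* Choose $\varepsilon_0>0$ such that $|h(\xi)|\ge5|\xi|$ for $|\xi|\le\varepsilon_0$. After the given interval, $|x|$ decreases until the next zero $z$. Such a zero exists. Otherwise $x$, positive say, would decrease to $0$, and eventually $x(t+1)\le x(t)-5x(t)<0$. On $[z,z+1]$ the function $|x|$ increases strictly, so the argument can be repeated. Thus $x$ is slowly oscillating. It is bounded by (H2) and the inequality $A^+\le Y$.

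*Zero is not in its $\omega$-limit set.* By Lemma 2.3(c), $A^+\ge\min\{A^-,A,\varepsilon_0\}$. So the amplitudes are bounded away from zero. On the other hand, if $|x|\le\varepsilon$ on an interval of length one, then the next extremum has modulus at most $\varepsilon+\max_{|\xi|\le\varepsilon}|h(\xi)|$. For small $\varepsilon$ this is impossible.

*The limit set is the orbit of a SOPS.* By Proposition 1.7, it is a periodic orbit. It contains a limit $\varphi$ of the rising parts of positive arcs. This $\varphi$ is nondecreasing on $[0,1]$, and it vanishes exactly on some interval $[0,t_1]$ with $0\le t_1<1$. The solution through $\varphi$ is constant on $[1,1+t_1]$, so it is positive on $(t_1,1+t_1]$ and slightly beyond. By the first step, it is slowly oscillating.

This proves existence and the convergence statement.

Finally, the set of strictly positive initial functions is connected. It is covered by the basins of the orbits of SOPS, which are open and disjoint. Each basin meets this set, because arcs have length greater than one. Hence there is only one basin. ∎

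**Remark 5.2.** The proof uses only that $h\in C^1$, $h(0)=0$ and $h'>0$, together with (H2) and (2.1).

## 6. Proof of Theorem 1.6

We may assume that $N\ge2$. Put $n=2N-1$ and consider, near zero,
$$x'(t)=-\delta x(t)-kP_c(x(t-\tau)),\qquad P_c(x)=x+x^2+\sum_{j=1}^nc_jx^{2j+1},\tag{6.1}$$
where now $c=(c_1,\dots,c_n)\in\mathbb R^n$. Note that $SP_c(0)=6(c_1-1)$.

### 6.1. The branch of small periodic solutions

The characteristic equation is $q(\lambda)+k=0$, where $q(\lambda)=(\lambda+\delta)e^{\lambda\tau}$. At $k_0=13/5$ it has the simple roots $\pm i$. Since $\tau\in(\pi/2,\pi)$, this is the first loss of stability. All other roots have negative real part, and the pair crosses transversally to the right as $k$ increases [5, Chapter XI].

We use the center manifold and Hopf theorems with parameters [5, Chapters IX and X]. For $k$ near $k_0$, and locally uniformly in $c$, there is an attracting two-dimensional center manifold of any prescribed finite smoothness. The small periodic orbits form a smooth family, which we parametrize by the amplitude $\varepsilon$ of the first harmonic. The parameter $k=K(\varepsilon,c)$ and the frequency $\nu(\varepsilon,c)$ are even in $\varepsilon$. Write
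$$K(\varepsilon,c)=k_0+\sum_{j=1}^nK_j(c)\,\varepsilon^{2j}+O(\varepsilon^{2n+2}).$$

Along a ray in the center manifold, transversality shows that the displacement of the return map is a positive multiple of $k-K$. So an orbit of the family is asymptotically stable if $\partial_\varepsilon K>0$. Its zeros are approximately $\pi>\tau$ apart, so it is a SOPS.

Put $z_l=k_0/(k_0+q(il))$ for $l=0,2$. Substituting a Fourier series in (6.1) gives
$$x(t)=\varepsilon\cos\nu t-\frac{\varepsilon^2}2\Big(z_0+\operatorname{Re}\big(z_2e^{2i\nu t}\big)\Big)+O(\varepsilon^3).$$
The equation for the first harmonic is
$$-q(i\nu)=K\Big(1+\big(\tfrac34c_1-z_0-\tfrac12z_2\big)\varepsilon^2+O(\varepsilon^4)\Big).\tag{6.2}$$
At $\nu=1$, the logarithmic derivative of the left side is $(1+i(\delta+\tau k_0^2))/k_0^2$. Taking real and imaginary parts of the logarithm of (6.2), we find
$$\frac{K_1}{k_0}=\frac34(c_*-c_1),\qquad \frac34c_*=z_0+\frac12\operatorname{Re}z_2-\frac{\operatorname{Im}z_2}{2(\delta+\tau k_0^2)}.$$

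For our parameters, $e^{i\tau}=-(\delta-i)/k_0$. Hence
$$z_0=\frac{13}{25},\qquad z_2=\frac{k_0^3}{k_0^3+\delta^3+3\delta-2i}=\frac{2197}{4825-250i}.$$
Since $\operatorname{Im}z_2>0$,
$$\frac34c_*<\frac{13}{25}+\frac{2197}{9650}<0.748 .$$
Thus $c_*<1$: the coefficient $K_1$ vanishes at a point where the Schwarzian is strictly negative.

The parameter $c_j$ first enters the bracket in (6.2) through the real term $4^{-j}\binom{2j+1}jc_j\varepsilon^{2j}$. Therefore
$$K_j=-k_0\,4^{-j}\binom{2j+1}jc_j+(\text{a polynomial in }c_1,\dots,c_{j-1}).$$
So $c\mapsto(K_1,\dots,K_n)$ is a homeomorphism of $\mathbb R^n$.

### 6.2. Choice of the nonlinearity

Since $n$ is odd, the polynomial
$$p(s)=1+\frac1{n!}\prod_{j=1}^n(s-j)=\sum_{j=1}^np_js^j$$
has no constant term. For small $\mu>0$, choose $c=c(\mu)$ so that $K_j=p_j\mu^{n-j}$ for $j=1,\dots,n$.

As $\mu\to0$, the vector $c(\mu)$ converges and $c_1(\mu)\to c_*$. Moreover,
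$$\mu^{-n}\big(K(\sqrt{\mu s},c(\mu))-k_0\big)\to p(s)\qquad\text{in }C^1[\tfrac12,n+1].$$
The polynomial $p$ crosses the level $1$ with positive slope at $s=1,3,\dots,n$. So, for small $\mu$ and $k=k_0+\mu^n$, equation (6.1) has an unstable equilibrium and $N$ asymptotically stable SOPS, all of amplitude $O(\sqrt\mu)$.

Since $c_*<1$, there is an interval $[-d,d]$, independent of small $\mu$, on which $P_c'>0$ and $SP_c<0$. Fix $\mu$ so small that the $N$ solutions take their values in $(-d,d)$.

On $[-d,d]$ the function $u=(kP_c')^{-1/2}$ is positive and satisfies $u''>0$. Extend it to a smooth positive function on $\mathbb R$ with $u''>0$ and $u(\pm\infty)=\infty$. Define
$$f(x)=-\int_0^xu(\xi)^{-2}\,d\xi .$$
Then $f=-kP_c$ on $[-d,d]$, $f'<0$, and $Sf=-2u''/u<0$. The function $f$ is bounded, because $u$ grows at least linearly at both ends. This proves Theorem 1.6. ∎

**Remark 6.1.** Liz and Röst also asked whether two SOPS can coexist for a unimodal $f$ with negative Schwarzian [13, Section 5]. They can, because the construction is local. Continue $u$ steeply outside $[-d,d]$, and let it equal a constant times $(\xi-x_0)^{-1/2}$ just to the right of a distant point $x_0<0$. Then $f$ continues across $x_0$ as a quadratic polynomial with a maximum there.
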